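\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Ti}{\mathcal{T}_{\mathit{initial}}}
\newcommand{\Tf}{\mathcal{T}_{\mathit{final}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FD}{\textsc{Flip Distance}}
\newcommand{\CFD}{\textsc{Combinatorial Flip Distance}}

\title{Computing the flip distance by marking triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a triangulation of $n$ points in the plane, a \emph{flip} exchanges the common edge of two triangles that form a convex quadrilateral for the other diagonal. The \FD{} problem is to decide whether at most $k$ flips lead from one given triangulation to another. Kanj, Sedgwick, and Xia proved that it can be solved in time $\Oh(n+k\cdot c^k)$ with $c\le 2\cdot 14^{11}$.

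We give a short, self-contained proof of this theorem with $c=9$; the best previous base was $16$. The algorithm guesses, for one triangle at a time, which of its three sides is flipped first, and it flips an edge as soon as both triangles at the edge have named it. The same proof covers polygonal regions with holes. An additional argument covers labeled triangulated graphs.

\medskip\noindent\textbf{Keywords:} Flip distance $\cdot$ Triangulations $\cdot$ Search trees $\cdot$ Parameterized complexity
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{triangulation} of a planar point set $\mathcal P$ divides its convex hull into triangles that meet edge to edge and whose corners are exactly the points of $\mathcal P$. When two triangles form a convex quadrilateral, their common edge can be \emph{flipped}, that is, exchanged for the other diagonal. The least number of flips leading from one triangulation to another is their \emph{flip distance}, and \FD{} is the problem of deciding whether this number is at most $k$.

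Lawson~\cite{lawson} showed that the flip distance is always finite. For $n$ points it is $\Oh(n^2)$, and it can be that large~\cite{hnu}. Computing it is NP-hard~\cite{lubiw} and APX-hard~\cite{pilz}. The problem remains NP-hard for simple polygons~\cite{amp} and, by a recent result of Dorfer~\cite{dorfer}, for convex polygons. The convex case was the first to be shown fixed-parameter tractable in $k$~\cite{cleary}, and Li and Xia~\cite{lixia} solve it in time $\Oh^*(3.82^k)$, where $\Oh^*$ hides polynomial factors.

For arbitrary point sets, Kanj, Sedgwick, and Xia~\cite{ksx} obtained the bound $\Oh(n+k\cdot c^k)$ with $c\le 2\cdot 14^{11}$. They organize the flips of a solution into a dependency graph, and show that a short walk in the triangulation, started at an edge that has to disappear, can perform these flips in a topological order. Feng, Li, Meng, and Wang~\cite{feng} refined the walk and lowered $c$ to $32$. The simplest proof known to us, and the work closest to ours, is the $\Oh^*(16^k)$ algorithm of Aichholzer, Dorfer, and Kobbe~\cite{adk}, which avoids the dependency graph. They give the edges colors that are passed on by flips, and trace adjacencies between colors back to the initial triangulation to show when a flip can be moved to the front of a sequence. Their search then maintains a stack of colors, ordered by the times of their first flips.

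In this paper we prove the theorem of~\cite{ksx} with $c=9$. Our approach is to ask questions about triangles instead of edges. The neighborhood of an edge may change many times before the edge is flipped. A triangle, in contrast, is destroyed by the first flip that touches it, so it needs to be asked only one question: which of its three sides is flipped first? The answer stays true for as long as the triangle exists, and $k$ flips destroy $2k$ triangles. This gives a ternary search tree of depth $2k$. In comparison with~\cite{adk}, there are no colors to trace, no stack, and no order to maintain among the pending flips. There is one branching rule, and its correctness rests on two lemmas of a few lines each.

Several ingredients come from earlier work. Reordering independent flips and starting the search at edges missing from the target are ideas of~\cite{ksx}. Our Lemma~\ref{lem:front} is a version for triangles of the move-to-front step in~\cite[Lemma~2.2]{adk}. Labeling each piece of a structure by its role in the step that destroys it is the encoding idea of Sleator, Tarjan, and Thurston~\cite{stt}, who used it to bound the number of triangulations within $k$ flips of a given one by $2^{\Oh(n+k)}$. What we add is a rule for producing such labels on demand, only for triangles that are certain to be destroyed (Lemma~\ref{lem:progress}). This removes $n$ from the exponent.

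The proof of the main theorem occupies Sections~\ref{sec:structural} and~\ref{sec:algorithm} and uses none of the results cited above. Section~\ref{sec:extensions} treats the two further settings of~\cite{ksx}: polygonal regions with holes, in the same running time, and labeled triangulated graphs, in time $\Oh(n+k\cdot 36^k\cdot\lg n)$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Flips, triangulations, and flip distance.}
We fix a set $\mathcal P$ of $n$ points, not necessarily in general position, and view a triangulation as a set of triangles. An interior edge $e$ is a side of exactly two triangles, the triangles \emph{at} $e$. The flip of $e$ is \emph{admissible} if they form a strictly convex quadrilateral, and we say that it \emph{acts on} them. Boundary edges cannot be flipped. All we need to know about a flip is that it is local:
\begin{itemize}
\item[(L)] The flip of $e$ replaces the two triangles at $e$ and leaves all other triangles in place. Whether it is admissible, and what it creates, depend only on $e$ and these two triangles.
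\end{itemize}
A sequence $F=\langle f_1,\dots,f_r\rangle$ of flips is \emph{valid} for $\T$ if, starting from $\T$, each flip is admissible when its turn comes. We write $|F|=r$, and $\T\xrightarrow{F}\T'$ if the outcome is $\T'$.

\medskip
\noindent\FD\\
\textbf{Given:} Triangulations $\Ti$ and $\Tf$ of $\mathcal P$, and $k\in\mathbb N$.\\
\textbf{Parameter:} $k$.\\
\textbf{Question:} Does some $F$ with $|F|\le k$ satisfy $\Ti\xrightarrow{F}\Tf$?
\medskip

Adapting a term of~\cite{ksx}, we call an edge of a triangulation $\T$ \emph{changed} if it is not an edge of $\Tf$. Every sequence from $\T$ to $\Tf$ flips all changed edges. If $\T\ne\Tf$ then there is a changed edge, because the two triangulations have equally many edges.

\paragraph{Representation.}
Triangulations are stored as doubly connected edge lists over the numbered points. Thus finding the triangles at an edge, and testing, performing, or undoing a flip, take constant time.

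\section{Structural results}\label{sec:structural}

\begin{definition}
Let $F$ be valid for $\T$, and let $t$ be a triangle of $\T$. If $F$ flips at least one side of $t$, then the side that it flips first is the \emph{exit} of $t$ under $F$.
\end{definition}

A triangle stays in place until the first flip of its exit, and that flip acts on it. Since each flip acts on two triangles,
\begin{equation}\label{eq:exits}
\text{at most $2|F|$ triangles of $\T$ have an exit under $F$.}
\end{equation}

The first lemma tells us when an edge can be flipped at once.

\begin{lemma}\label{lem:front}
Let $\T\xrightarrow{F}\Tf$, and let $e$ be the exit of both triangles $t,t'$ at $e$ in $\T$. Then the flip of $e$ is admissible in $\T$. If $\T'$ is its outcome, and $F'$ is $F$ without its first flip of $e$, then $\T'\xrightarrow{F'}\Tf$. Every triangle of $\T$ other than $t,t'$ that has an exit under $F$ has the same exit under $F'$.
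\end{lemma}

\begin{proof}
Let $\T=\T_0,\T_1,\dots$ be the triangulations along $F$, and let $f_i$ be the first flip of $e$. No earlier flip acts on $t$ or $t'$, so both triangles belong to $\T_0,\dots,\T_{i-1}$. By (L), we can flip $e$ in each of these triangulations, obtaining $\T'_0,\dots,\T'_{i-1}$. For $j<i$, the two triangles on which $f_j$ acts are also in $\T'_{j-1}$, so $f_j$ takes $\T'_{j-1}$ to $\T'_j$. As $\T'_0=\T'$ and $\T'_{i-1}=\T_i$, we get $\T'\xrightarrow{F'}\Tf$, with every flip acting on the same triangles as in $F$. The last assertion holds because $e$ is not a side of any other triangle of $\T$.
\end{proof}

\begin{definition}
A \emph{marking} of $\T$ assigns to some of its triangles one side each, called the \emph{mark} of the triangle. It is \emph{correct} for $F$ if every mark is the exit of its triangle under $F$.
\end{definition}

The second lemma tells us where to ask the next question.

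\begin{lemma}\label{lem:progress}
Suppose that a marking of $\T$ is correct for $F$ and that no edge is the mark of two triangles. Let $X$ be a nonempty set of edges of $\T$ that includes all marks, and suppose that $F$ flips every edge in $X$. Then some unmarked triangle has a side in $X$.
\end{lemma}

\begin{proof}
Let $e$ be the edge of $X$ that $F$ flips first. One of the two triangles at $e$ is not marked with $e$. Any other mark on this triangle would be its exit, and hence an edge of $X$ flipped before $e$. So the triangle is unmarked.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

\subsection{Overview of the algorithm}

The algorithm keeps a current triangulation $\T$ and a marking, which records its guesses about exits. Call an edge of $\T$ \emph{forced} if it is changed or is the mark of some triangle. If the guesses are right, then every forced edge will be flipped, so every triangle with a forced side has an exit. The algorithm guesses the exit of one such triangle, and performs a flip whenever two guesses meet.

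For example, in a convex pentagon $12345$, suppose that the diagonals $13,14$ are to become $24,25$. One branch marks triangle $145$ with $14$, and then marks both $134$ and $123$ with $13$. This triggers the flip of $13$ to $24$. It then marks the new triangle $124$ with $14$. Together with the first mark, this triggers the flip of $14$ to $25$.

\subsection{The algorithm and its branching rule}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1.} Start with $\T=\Ti$ and no marks. While $\T\neq\Tf$, perform the following \emph{round}.
\begin{enumerate}
\item If $2k$ rounds have been performed, or if no unmarked triangle has a forced side, abandon this branch. Otherwise, let $t$ be any one unmarked triangle with a forced side.
\item Branch on the three sides $e$ of $t$, and mark $t$ with $e$.
\item If $e$ is now the mark of two triangles, flip $e$, or abandon this branch if the flip is inadmissible. The two new triangles are unmarked.
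\end{enumerate}
Accept if some branch reaches $\Tf$, and reject otherwise.
\end{minipage}}
\end{center}

By step~3, no edge is the mark of two triangles between rounds. Each round adds one mark and each flip uses up two. So if a branch has made $p$ flips in $j$ rounds, and $m$ triangles are now marked, then
\begin{equation}\label{eq:count}
j=2p+m.
\end{equation}

\subsection{Correctness and analysis}

\begin{theorem}\label{thm:main}
Algorithm~1 decides \FD{} in time $\Oh(n+k\cdot 9^k)$.
\end{theorem}

\begin{proof}
By~\eqref{eq:count}, no branch makes more than $k$ flips, so only yes-instances are accepted. Given a yes-instance, we exhibit a branch on which the following holds between rounds:
\begin{itemize}
\item[(I)] There is a sequence $F$ with $\T\xrightarrow{F}\Tf$ and $p+|F|\le k$ for which the marking is correct.
\end{itemize}
This is true at the start. Suppose that it is true now and that $\T\ne\Tf$. The set of forced edges is nonempty and $F$ flips all of them, so by Lemma~\ref{lem:progress} some unmarked triangle has a forced side. Every such triangle has an exit, and so do the $m$ marked triangles. Hence $m<2|F|$ by~\eqref{eq:exits}, and $j=2p+m<2k$. Step~1 therefore picks a triangle $t$, and we follow the branch that marks $t$ with its exit. The marking is still correct for $F$. If step~3 calls for a flip, then by Lemma~\ref{lem:front} the flip is admissible and (I) holds afterwards with $F'$ in place of $F$. Thus our branch is never abandoned. As it has at most $2k$ rounds, it reaches $\Tf$.

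For the running time, we keep a list of the marked triangles and a list $\Delta$ of the edges that belong to exactly one of $\T$ and $\Tf$, with pointers to those in $\T$. Radix sorting the edges gives the initial $\Delta$ in $\Oh(n)$ time. A flip toggles the membership of two edges in $\Delta$, so we may reject at once if $|\Delta|>2k$. Otherwise both lists have length $\Oh(k)$ throughout. Scanning them suffices to test whether $\T=\Tf$, to find $t$, and to update them, so a round can be performed or undone in $\Oh(k)$ time. The search tree is ternary and has depth at most $2k$. It has $\Oh(9^k)$ nodes, and a depth-first traversal takes $\Oh(k\cdot 9^k)$ time.
\end{proof}

\begin{remark}
The traversal uses $\Oh(n+k)$ space, and an accepting branch lists the flips of a solution. Running the algorithm for $k-1$ and for $k$ decides, within the same time bound, whether the flip distance is exactly $k$.
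\end{remark}

\section{Extensions to other triangulations}\label{sec:extensions}

\subsection{Polygonal regions with holes}

For triangulations of a polygonal region, possibly with holes and interior points, we declare the flips of all edges bounding the region or its holes inadmissible. Property (L) still holds, and all triangulations still have equally many edges. Theorem~\ref{thm:main} and its proof therefore apply unchanged.

\subsection{Labeled triangulated graphs}

A \emph{triangulated graph} is a simple maximal planar graph on $n\ge4$ vertices. It has $3n-6$ edges, and its faces are triangles that do not depend on the embedding~\cite{diestel}. If $xya$ and $xyb$ are the faces at the edge $xy$, then the flip of $xy$ replaces it by $ab$. This flip is \emph{admissible} if $a$ and $b$ are not already adjacent.

\medskip
\noindent\CFD\\
\textbf{Given:} Triangulated graphs $G$ and $H$ on the same labeled vertices, and $k\in\mathbb N$.\\
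\textbf{Parameter:} $k$.\\
\textbf{Question:} Do at most $k$ admissible flips suffice to turn $G$ into $H$?
\medskip

Here (L) fails, and so does Lemma~\ref{lem:front}. Let $G$ consist of an edge $ab$, a path $v_1v_2v_3v_4$, and all edges between $\{a,b\}$ and the path. We can flip $ab$ to $v_1v_4$, and then $v_2v_3$ to $ab$. These flips act on four different triangles of $G$, yet the second cannot be performed first. They are also not adjacent in the dependency graph of~\cite{ksx}. So the reordering lemma of that paper (Lemma~2 in the arXiv version), which is invoked there for labeled graphs too, does not carry over as stated, and a further argument is needed.

We first find the flips while ignoring parallel edges, and put them in order afterwards. A \emph{relaxed flip} of $xy$ is allowed whenever $a\ne b$. Relaxed flips produce plane multigraphs in which every face is a triangle with three distinct corners, and every edge lies on two faces. They satisfy (L), so Section~\ref{sec:structural} applies to them.

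\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 2.} Perform the rounds of Algorithm~1 on $G$, using relaxed flips, with these changes.
\begin{itemize}
\item[(a)] An edge is \emph{forced} if it is a mark or is \emph{flagged}. Initially, the flagged edges are the edges of $G$ that are not in $H$.
\item[(b)] When a flip creates an edge with ends $a,b$, flag the original edge $ab$ of $G$, if there is one and it is still present. Then branch on whether or not to flag the new edge.
\item[(c)] Continue the rounds until no forced edge is left. Let $P$ be the collection of flips performed, each recorded by the vertex pairs that it removes and inserts. Accept if some ordering of $P$ is a sequence of admissible flips from $G$ to $H$.
\end{itemize}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:labeled}
Algorithm~2 decides \CFD{} in time $\Oh(n+k\cdot 36^k\cdot\lg n)$.
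\end{theorem}

\begin{proof}
By~\eqref{eq:count} we have $|P|\le k$, so only yes-instances are accepted. Conversely, let $F$ be a sequence of at most $k$ admissible flips from $G$ to $H$. We regard each edge and triangle created by $F$ as a new object, even if an earlier one had the same vertices. Each object is then removed by at most one flip of $F$.

\emph{The branch.} We maintain that the flips performed so far form a subset $P$ of $F$, acting on the same triangles as in $F$, and that the remaining sequence $F-P$ is a valid relaxed sequence for which the marking is correct. We mark each chosen triangle with its exit under $F-P$, and we flag a new edge exactly when $F$ removes it. Then $F$ removes every flagged edge. This is clear except for an edge of $G$ flagged in (b), and $F$ must remove that edge before it can create another with the same ends. Hence $F-P$ flips all forced edges. As long as there is one, the argument for (I) shows that the next round is carried out, and Lemma~\ref{lem:front} and its proof preserve our invariant. So the branch reaches the test in (c), with a multigraph $\T$ that has no flagged edge. The edges of $\T$ are those that belong to $G$ or are created by $P$, and are not removed by $P$.

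\emph{The ordering.} Perform the flips of $P$ on $G$ in their order in $F$, and consider the turn of $f\in P$. Since the branch performed $f$, each triangle on which it acts belongs to $G$ or is created by a flip of $P$, which must precede $f$ in $F$. No flip other than $f$ removes these triangles, so both are present. Suppose that an edge $g$ with the same ends as the edge created by $f$ is also present. As $f$ is admissible in $F$, an earlier flip of $F$ removes $g$. That flip is not in $P$, since $g$ is present, and so $g$ is an edge of $\T$. But the branch flagged $g$: on performing $f$ if $g$ belongs to $G$, and on creating $g$ otherwise. This contradiction shows that $f$ is admissible.

The outcome is a simple graph with the same edges as $\T$. Being unflagged, each of them is an edge of $G$ that is also in $H$, or a new edge that $F$ never removes. So the outcome is a subgraph of $H$ with $3n-6$ edges. It equals $H$, and the branch accepts.

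\emph{The running time.} In $\Oh(n)$ time we embed $G$~\cite{ht}, radix sort the edges of $G$ and $H$, and store them in balanced search trees. We reject if more than $k$ edges are flagged initially. A round then takes $\Oh(k+\lg n)$ time. A branch has at most $2k$ ternary and $k$ binary choices, so there are at most $18^k$ branches.

For the test in (c), note that each flip toggles two vertex pairs in the edge set. The graph obtained by performing a subset $S\subseteq P$ in an admissible order therefore depends only on $S$. On a separate copy of $G$, we run a depth-first search that extends $S$ by one admissible flip of $P-S$ at a time, visits no subset twice, and keeps count of the edges not in $H$. Each of the at most $2^k$ subsets has at most $k$ extensions, and each extension is tested, performed, and undone in $\Oh(\lg n)$ time. A branch thus costs $\Oh(k\cdot 2^k\cdot\lg n)$ in all, and the bound follows.
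\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that $2k$ three-way guesses, each about a single triangle, suffice to solve \FD. Some questions remain.
\begin{itemize}
\item The proof uses convexity only through property (L). How close to the base $3.82$ of the convex case~\cite{lixia} can one get by using more geometry?
\item Whether \FD{} has a kernel of size polynomial in $k$ is still open~\cite{ksx,adk}.
\item Our test in step (c) of Algorithm~2 uses space exponential in $k$. Is there an equally simple single-exponential algorithm for labeled graphs that uses polynomial space?
\end{itemize}

\end{document}
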